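\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Acceleration and Near-Critical Values]{Acceleration and Near-Critical Values: A Short Proof of Coexistence for Quasiperiodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li--Wang--Wang--Zhou on Avila's acceleration problem. Let the frequency be Diophantine, $N\geqslant2$ and $\lambda>1$. For analytic $W$ outside finitely many hyperplanes and all small $\eps>0$, the potential $2\lambda\cos(2\pi Nx)+\eps W(x)$ has each acceleration $1,\ldots,N$ on a spectral set of measure at least $c\eps$, locally uniformly in $W$.

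The proof rests on a general estimate. Where the Lyapunov exponent is positive, the acceleration equals the normalized slope of the complexified exponent at height $y$, except on a set of energies of measure $O(y^{1/10})$. This follows from a Sard lemma for Hermitian matrices. At a height that is a power of $\eps$, the slope is found by counting the zeros of one scalar function. No KAM iteration or multiscale induction is applied to the perturbed operator.
\end{abstract}

\maketitle

\section{Introduction}

How close to the real axis must one look to determine the acceleration of a quasiperiodic operator? The acceleration is the slope, at height zero, of a convex piecewise affine function. Perturbation theory can find the slope at a small positive height. This gives only an upper bound, because the graph may have further turning points nearer the axis. We show that, when the Lyapunov exponent is positive, such turning points occur for few energies. The coexistence of different accelerations then becomes a computation of finite order.

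\subsection{Avila's acceleration problem}

Let $v$ be real analytic on $\T=\R/\Z$, let $\alpha$ be irrational, and consider
\[
(H_{v,x}u)_n=u_{n+1}+u_{n-1}+v(x+n\alpha)u_n,\qquad n\in\Z .
\]
For real $x$ the spectrum $\Sigma_v$ does not depend on $x$. Let $L_v(E;y)$ be the Lyapunov exponent of the cocycle
\[
S^v_E(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix}
\]
on the circle $\im z=y$. For real $E$ it is even and convex in $y$. Put
\[
\omega_v(E;y)=\frac1{2\pi}\partial_y^+L_v(E;y),\qquad \omega_v(E)=\omega_v(E;0).
\]
Avila \cite{Avila15} proved that these numbers are integers and based his global theory on the \emph{acceleration} $\omega_v(E)$.

For $\lambda>1$, the potential $v_0(x)=2\lambda\cos(2\pi Nx)$ has acceleration $N$ at every spectral energy. The following question is from \cite[Section~2.1.4]{Avila15}.

\begin{problem}\label{prob}
Let $N\geqslant2$, $\lambda>1$ and $v_{\eps,W}=v_0+\eps W$. Is it true that, for typical analytic $W$ and all small $\eps>0$, each of the accelerations $1,\ldots,N$ occurs on a subset of the spectrum of positive measure?
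\end{problem}

We write $\alpha\in DC$ if $\operatorname{dist}(n\alpha,\Z)\geqslant\gamma|n|^{-\tau}$ for some $\gamma>0$, $\tau>1$ and all $n\ne0$. For such frequencies Problem~\ref{prob} has two recent solutions. Liang--Wang--Xu \cite{LWX26} obtained an open prevalent set of directions $W$. They relate the acceleration to real zeros of overlap coefficients of first-return cocycles, and preserve these zeros by a multiscale induction with parameter exclusion. Li--Wang--Wang--Zhou \cite[Theorem~1.1]{LWWZ26} proved the more precise statement below. They construct a $2N$-dimensional Hermitian-symplectic cocycle inside the infinite-range Aubry dual, reduce it for most energies by the KAM scheme of \cite{HeYou06}, and return to the acceleration through quantitative global theory \cite{GJYZ}.

Our purpose is to give a short proof of their theorem. A set is called \emph{Gauss-null} if every nondegenerate Gaussian measure vanishes on it.

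\begin{theorem}\label{thm:strata}
Let $\alpha\in DC$, $N\geqslant2$, $\lambda>1$ and $r>0$. There is a set $\mathcal G\subset C^\omega_r(\T,\R)$, the complement of finitely many proper closed real linear hyperplanes, for which the following holds. Each $W_*\in\mathcal G$ has an open neighborhood $\mathcal U\subset\mathcal G$ and constants $\eps_0,c_1,\ldots,c_N>0$ such that
\[
\Leb\{E\in\Sigma_{v_{\eps,W}}:\ \omega_{v_{\eps,W}}(E)=k\}\geqslant c_k\eps
\]
whenever $W\in\mathcal U$, $0<\eps<\eps_0$ and $1\leqslant k\leqslant N$. The set $\mathcal G$ is open and dense, and its complement is Gauss-null.
\end{theorem}

\subsection{Thresholds at the upper edge}

As in both earlier proofs, the strata are found near $E_0=\max\Sigma_{v_0}$. There the unperturbed dual equation has a positive analytic solution $p$, normalized in $L^2(\T)$ (Lemma~\ref{lem:edge}). Its Fourier coefficients $\hat p_n$ define the \emph{thresholds}
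\begin{equation}\label{eq:thresholds}
\xi_a(W)=-\sum_{n\in\Z}|\hat p_n|^2\,W\Big(\frac aN+n\alpha\Big),\qquad 0\leqslant a<N .
\end{equation}
For $R,\kappa>0$ set
\[
k_W(\xi)=\#\{a:\xi_a(W)<\xi\},\qquad
\Xi_W=\big\{\xi\in[-R,R]:\ \min_a|\xi-\xi_a(W)|\geqslant\kappa\big\}.
\]

\begin{theorem}\label{thm:count}
Let $\alpha,N,\lambda,r$ be as in Theorem~\ref{thm:strata}. Given $R,\kappa>0$ and an integer $K\geqslant1$, there is $\eps_0>0$ such that, for $\|W\|_r\leqslant R$ and $0<\eps<\eps_0$,
\[
\Leb\{\xi\in\Xi_W:\ \omega_{v_{\eps,W}}(E_0-\eps\xi)\neq k_W(\xi)\}\leqslant\eps^K .
\]
\end{theorem}

For distinct thresholds this count is in \cite[Theorem~1.4(i)]{LWWZ26}, where it is stated with an exceptional set of measure $O(\eps^{5/2})$. That paper also constructs Bloch waves and collapsed gaps. Those results use reducibility itself, and we do not recover them.

\subsection{Main ingredients}

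The two earlier proofs follow $2k$ real zeros, or $2k$ unimodular multipliers, through infinitely many scales. At each scale they discard the resonant energies. We replace that process by two independent steps.

\subsubsection{Turning points near the real axis}

The first step applies to any analytic potential and needs no nondegeneracy assumption.

\begin{theorem}\label{thm:height}
Let $\alpha\in DC$, $v_*\in C^\omega_r(\T,\R)$ and $E_*\in\R$, and suppose that $L_{v_*}(E_*;0)>0$. There are $\delta,C>0$ such that, for all $v\in C^\omega_r(\T,\R)$ with $\|v-v_*\|_r<\delta$ and all $0<y<\delta$,
\[
\Leb\{E\in\R:\ |E-E_*|<\delta,\ \omega_v(E;y)\neq\omega_v(E)\}\leqslant Cy^{1/10}.
\]
\end{theorem}

A turning point at height $y$ produces a bounded solution of $H_{v,x+iy}u=Eu$. Positivity of the exponent lets us cut $u$ off on an interval whose length is a small power of $1/y$. This device is due to Jitomirskaya--Krasovsky \cite{JK02} and Jitomirskaya--Mavi \cite{JM14}, who used it to study the continuity of the spectrum in the frequency. Since $E$ is real, the imaginary part of the equation forces the expectation of $v'$ in the resulting vector $\psi$ to be small. So $E$ is almost a critical value of $(x,\psi)\mapsto\langle\psi,H_{v,x}\psi\rangle$ on $\T$ times a unit sphere.

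Near-critical values of smooth maps have small measure by Yomdin's form of Sard's theorem \cite{Yomdin83}, but we need constants that are polynomial in the dimension. Lemma~\ref{lem:sard} obtains them from Ky Fan's minimum principle \cite{Fan49}.

\subsubsection{A scalar normal form and its winding number}

In the second step we compute $\omega_v(E;y)$ at $y=\eps^K$. The positive solution $p$ gives a ground state factorization of $E_0-H_{v_0}$. Using Moser's path method \cite{Moser65}, we deduce that this operator is congruent to multiplication by $4\sin^2(\pi Nz)$. After finitely many further congruences, $E_0-\eps\xi-H_{v_{\eps,W}}$ becomes multiplication by a scalar function, up to an error of any prescribed order in $\eps$. The double zero at $a/N$ splits into two real zeros if $\xi>\xi_a(W)$, and into two nonreal zeros if $\xi<\xi_a(W)$.

The acceleration is known to be a winding number, or a density of zeros \cite{Avila15,HS22,WWYZ}. We use this in the form of an operator Rouch\'e theorem in the style of Gohberg--Sigal \cite{GS71}, proved in Section~\ref{sec:rouche}.

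The published results that we assume are stated in Section~\ref{sec:facts}. Reducibility enters once, for the unperturbed almost Mathieu cocycle at the single energy $E_0$, to produce $p$.

\section{Preliminaries}

\subsection{Notations}

Let $\T_r=\{z\in\C/\Z:|\im z|<r\}$. The space $C^\omega_r(\T,\R)$ consists of the bounded holomorphic functions on $\T_r$ that are real on $\T$, and $\|\cdot\|_r$ is the supremum norm on $\T_r$. We allow complex phases $z\in\T_r$ in $H_{v,z}$. Energies are always real, and a prime denotes differentiation in the phase. The letters $c,C$ denote positive constants that may change from line to line.

Throughout, $\alpha\in DC$. We will use that
\begin{equation}\label{eq:hit}
\text{any }\lceil C|J|^{-\tau}\rceil\text{ consecutive points of an orbit }x+j\alpha\text{ meet the arc }J\subset\T .
\end{equation}
Indeed, put $Q=\gamma^{-1}(3/|J|)^\tau$. Dirichlet's theorem gives coprime $l,q$ with $1\leqslant q\leqslant Q$ and $|q\alpha-l|<1/Q$. The Diophantine condition forces $q>3/|J|$. The points $j\alpha$, $0\leqslant j<q$, lie within $1/q$ of the points $jl/q$, so they meet every arc of length $|J|$.

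\subsection{Linear cocycles and Lyapunov exponents}\label{sec:facts}

Write $M_k(z)=S^v_E(z+(k-1)\alpha)\cdots S^v_E(z)$, so that
\[
L_v(E;y)=\inf_{k\geqslant1}\frac1k\int_\T\log\|M_k(x+iy)\|\,dx .
\]
The cocycle is \emph{uniformly hyperbolic at height $y$} if, over the circle $\im z=y$, it has continuous invariant unstable and stable line fields with uniform exponential rates. We use the following results.

\begin{enumerate}
\item[(F1)] $L_v(E;0)=\lim_k\frac1k\log\max_{x\in\T}\|M_k(x)\|$ \cite{Furman97}.
\item[(F2)] $L_v(E;y)$ is jointly continuous on $C^\omega_r(\T,\R)\times\R\times(-r,r)$ \cite{BJ02,AJS14}. In particular $\omega_v(\cdot\,;y)$ is Borel.
\item[(F3)] Uniform hyperbolicity fails at height $y$ if and only if $H_{v,x+iy}u=Eu$ has a nonzero bounded solution for some $x$ \cite{DFLY16}. If it holds at height $y$, then it holds at nearby heights, and the two line fields are holomorphic in $z$ \cite{Avila15}.
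\item[(F4)] $L_{v_0}(E;0)\geqslant\log\lambda$ for every $E$ \cite{Herman83}.
\item[(F5)] Let $\beta\in DC$ and $0<\mu<1$. If the fibered rotation number $\rho$ of the cocycle $S_E^{2\mu\cos2\pi(\cdot)}$ over the rotation by $\beta$ satisfies $2\rho\in\beta\Z+\Z$, then an analytic map $\T\to\mathrm{PSL}(2,\R)$ conjugates this cocycle to a constant \cite[Theorem~4.1]{AJ10}; see also \cite{Eliasson92}. This applies at the top of the spectrum, where $\rho=0$.
\end{enumerate}

\subsection{Covariant families and Rouch\'e's theorem}\label{sec:rouche}

Let $(Uu)_n=u_{n+1}$. A holomorphic $1$-periodic family $T(z)$ of bounded operators on $\ell^2(\Z)$ is \emph{covariant} if $T(z+\alpha)=UT(z)U^{-1}$. We identify a scalar function $f$ with the covariant family $\operatorname{diag}(f(z+n\alpha))_{n\in\Z}$. Thus $H_v=U+U^{-1}+v$. For covariant $T$ put
\[
\tr_yT=\int_\T T(x+iy)_{00}\,dx .
\]
Covariance gives $\tr_y(T_1T_2)=\tr_y(T_2T_1)$, and periodicity gives $\tr_yT'=0$.

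The next lemma is essentially Avila's computation for uniformly hyperbolic cocycles \cite{Avila15}.

\begin{lemma}\label{lem:slope}
If the cocycle is uniformly hyperbolic at height $y$, then $L_v(E;\cdot)$ is affine near $y$. If $T=E-H_v$ is invertible at every point of the circle $\im z=y$, then the cocycle is uniformly hyperbolic at height $y$ and
\begin{equation}\label{eq:slope}
2\pi\omega_v(E;y)=-\im\tr_y(T^{-1}T').
\end{equation}
In particular $\omega_v(E)=0$ for $E\notin\Sigma_v$.
\end{lemma}

\begin{proof}
Write $S=S^v_E$ and assume uniform hyperbolicity. A smooth image of a circle omits a point of the Riemann sphere. Hence, on a thin strip around $\im z=y$, the unstable and stable lines are spanned by periodic holomorphic vectors $e(z)$ and $f(z)$, which we normalize by $\det(e,f)=1$. Then
\[
S(z)e(z)=\mu(z)e(z+\alpha),\qquad S(z)f(z)=\mu(z)^{-1}f(z+\alpha)
\]
with $\mu$ holomorphic and zero-free, and $L_v(E;y)=\int_\T\log|\mu(x+iy)|\,dx$. The derivative in $y$ equals $-\im\int_\T(\mu'/\mu)(x+iy)\,dx$, which is locally constant by Cauchy's theorem. This proves the first assertion.

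Now let $T$ be invertible on the circle. The truncations of a nonzero bounded solution would form a Weyl sequence, so (F3) gives uniform hyperbolicity. Differentiating $\mu(z)=\det(S(z)e(z),f(z+\alpha))$, we get
\[
\frac{\mu'}{\mu}(z)=\det(S^{-1}S'e,f)(z)+\det(e',f)(z)+\det(e,f')(z+\alpha).
\]
The last two terms have total integral $\int\det(e,f)'\,dx=0$. The first equals $-v'e_1f_1$, because $S^{-1}S'=\left(\begin{smallmatrix}0&0\\v'&0\end{smallmatrix}\right)$.

The solutions with initial data $(u_0,u_{-1})=e$ and $f$ decay at $-\infty$ and $+\infty$ respectively, and have Wronskian one. Hence $(T^{-1})_{00}=e_1f_1$. So $-v'e_1f_1=(T^{-1}T')_{00}$, which proves \eqref{eq:slope}. Finally, if $E\notin\Sigma_v$, then $L_v(E;\cdot)$ is even and affine near $0$.
\end{proof}

\begin{proposition}\label{prop:rouche}
Let $0<y<r$. Suppose that on $\T_r$
\[
B_1(E-H_v)B_2=d+F,
\]
where $B_1,B_2,F$ are covariant, $B_1(z)$ and $B_2(z)$ are invertible for all $z$, and $d$ is a bounded holomorphic scalar function. If
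\[
\max_{|\im z|=y}\|F(z)\|<\min_{|\im z|=y}|d(z)|,
\]
then $d$ has exactly $2\omega_v(E;y)$ zeros in $\T_y$, counted with multiplicity.
\end{proposition}

\begin{proof}
For a covariant family $T$ that is holomorphic and invertible near both circles $\im z=\pm y$, put
\[
w(T)=\frac1{2\pi i}\big(\tr_{-y}(T^{-1}T')-\tr_y(T^{-1}T')\big).
\]
The trace property gives $w(T_1T_2)=w(T_1)+w(T_2)$. By Cauchy's theorem $w(B_1)=w(B_2)=0$. By the argument principle $w(d)$ is the number of zeros of $d$ in $\T_y$. The family $X=d^{-1}F$ has norm less than one on both circles, so
\[
\tr_{\pm y}\big((1+X)^{-1}X'\big)=\sum_{n\geqslant0}\frac{(-1)^n}{n+1}\tr_{\pm y}\big((X^{n+1})'\big)=0 .
\]
It follows that $E-H_v=B_1^{-1}d\,(1+X)B_2^{-1}$ is invertible on both circles and that $w(E-H_v)=w(d)$. By Lemma~\ref{lem:slope} and the evenness of $L_v(E;\cdot)$, the real part of $w(E-H_v)$ is $2\omega_v(E;y)$.
\end{proof}

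\section{Turning points near the real axis}

We first bound the near-critical values of a family of Hermitian matrices. We then show that a turning point produces such a value for a small matrix.

\subsection{Near-critical values}

\begin{lemma}\label{lem:sard}
Let $A$ be a smooth map from $\T$ to the Hermitian $n\times n$ matrices, with simple spectrum at every point and $\|A'\|,\|A''\|\leqslant1$. Let $0<t\leqslant10^{-4}$. The set of $E\in\R$ for which
\begin{equation}\label{eq:critical}
\|(A(x)-E)\psi\|\leqslant t,\qquad|\langle\psi,A'(x)\psi\rangle|\leqslant t
\end{equation}
for some $x\in\T$ and some unit vector $\psi$ has measure at most $100\,n^3t^{1/8}$.
\end{lemma}

\begin{proof}
The eigenvalues $E_1<\cdots<E_n$ are smooth and $1$-Lipschitz functions of $x$. Put $\Lambda_j=E_1+\cdots+E_j$ and $\Lambda_0=0$, and let $P_j(x)$ be the spectral projection of $A(x)$ for the lowest $j$ eigenvalues. Ky Fan's principle says that $\Lambda_j\leqslant\tr(PA)$ for every orthogonal projection $P$ of rank $j$. So the function $\tr(P_j(x)A(\cdot))$ touches $\Lambda_j$ from above at $x$. Therefore
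\[
\Lambda_j'(x)=\tr(P_j(x)A'(x)),\qquad\Lambda_j''(x)\leqslant n .
\]
Since $\Lambda_j''$ has mean zero, $\int_\T|\Lambda_j''|\leqslant2n$. The function $G=\sum_j|\Lambda_j''|$ thus satisfies
\[
\int_\T G\leqslant2n^2,\qquad|E_j''|\leqslant G .
\]

Let $h=1/\lfloor t^{-1/4}\rfloor$, so that $t^{1/4}\leqslant h\leqslant2t^{1/4}$. Divide $\T$ into arcs $J$ of length $h$, with centers $x_J$. Call $J$ \emph{good} if $\int_{3J}G\leqslant\sqrt h$, where $3J$ is the concentric arc of length $3h$. At most $6n^2h^{-1/2}$ arcs are not good.

Suppose that \eqref{eq:critical} holds with $x\in J$. The component of $\psi$ orthogonal to the spectral subspace of $A(x)$ for $[E-h^2,E+h^2]$ has norm at most $t/h^2\leqslant h^2$. So this subspace contains a unit vector $\phi$ with $\|\phi-\psi\|\leqslant2h^2$, and
\[
|\langle\phi,A'(x)\phi\rangle|\leqslant5h^2 .
\]
Let $j$ be the least index with $E_j(x)\geqslant E-h^2$. Then $|E-E_j(x)|\leqslant h^2$, and hence
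\begin{equation}\label{eq:anyarc}
|E-E_j(x_J)|\leqslant2h .
\end{equation}

We improve this bound when $J$ is good. Since $\phi$ is orthogonal to the range of $P_{j-1}(x)$, Ky Fan's principle gives
\[
f(\theta):=\tr(P_{j-1}(x)A(\theta))+\langle\phi,A(\theta)\phi\rangle-\Lambda_j(\theta)\geqslant0,\qquad\theta\in\T .
\]
Moreover,
\[
f(x)\leqslant2h^2,\qquad f'(x)=\langle\phi,A'(x)\phi\rangle-E_j'(x),\qquad|f''|\leqslant n+G .
\]
By Taylor's formula,
\[
0\leqslant f(x\pm h)\leqslant2h^2\pm hf'(x)+h\big(3nh+\sqrt h\big).
\]
Thus $|f'(x)|\leqslant6n\sqrt h$, and $|E_j'(x)|\leqslant11n\sqrt h$. As $\int_J|E_j''|\leqslant\sqrt h$, we get $|E_j'|\leqslant12n\sqrt h$ on all of $J$. Consequently,
\begin{equation}\label{eq:goodarc}
|E-E_j(x_J)|\leqslant13nh^{3/2}.
\end{equation}

Now sum over $j$ and $J$, using \eqref{eq:goodarc} for the good arcs and \eqref{eq:anyarc} for the others. The set in question is covered by intervals of total length at most
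\[
n\cdot h^{-1}\cdot26nh^{3/2}+n\cdot6n^2h^{-1/2}\cdot4h\leqslant50n^3\sqrt h\leqslant100\,n^3t^{1/8}.\qedhere
\]
\end{proof}

\subsection{Approximate eigenfunctions with short support}

The following is a version, for complex phases, of the cut-off argument in \cite{JK02,JM14}.

\begin{lemma}\label{lem:cutoff}
Under the hypotheses of Theorem~\ref{thm:height}, there are $\delta,C>0$, and for each $0<t<1$ an integer $1\leqslant m(t)\leqslant Ct^{-1/125}$, with the following property. Suppose that $\|v-v_*\|_r$, $|E-E_*|$ and $|y|$ are less than $\delta$, and that the cocycle $S^v_E$ is not uniformly hyperbolic at height $y$. Then there are $x\in\T$ and a unit vector $\psi$ supported in $[-m(t),m(t)]$ such that
\[
\|(H_{v,x+iy}-E)\psi\|\leqslant Ct^2 .
\]
\end{lemma}

\begin{proof}
Put $L_*=L_{v_*}(E_*;0)$ and $\eta=L_*/(2000\tau)$. By (F1), for some $k_0$ the inequality $\|M_{k_0}\|<e^{(L_*+\eta)k_0}$ holds on $\T$ at $(v_*,E_*)$. It persists for nearby $v$, $E$ and complex phases. Using submultiplicativity and (F2), we can choose $\delta<r/4$ so that, for all $v,E,y$ as in the statement,
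\begin{equation}\label{eq:growth}
\|M_k(z)\|\leqslant Ce^{(L_*+\eta)k}\quad(k\geqslant0,\ |\im z|\leqslant2\delta),\qquad L_v(E;y)\geqslant L_*-\eta .
\end{equation}

Let $k=\lceil4L_*^{-1}\log(1/t)\rceil$. The second inequality in \eqref{eq:growth} gives $\max_\theta\|M_{2k}(\theta+iy)\|\geqslant e^{2k(L_*-\eta)}$. The first one and Cauchy's estimate give $\|M_{2k}'(\theta+iy)\|\leqslant Ce^{2k(L_*+\eta)}$. Hence there is an arc $J$ of length $ce^{-4\eta k}$ such that
\begin{equation}\label{eq:large}
\|M_{2k}(\theta+iy)\|\geqslant\tfrac12e^{2k(L_*-\eta)},\qquad\theta\in J .
\end{equation}
By \eqref{eq:hit}, any $m$ consecutive points of an orbit meet $J$, where
\[
m=m(t)=\lceil Ce^{4\tau\eta k}\rceil\leqslant Ct^{-1/125}.
\]

By (F3), after a shift and a normalization, there is a solution of $H_{v,z}u=Eu$, $z=x+iy$, with $\sup_j|u_j|\leqslant1$ and $|u_0|\geqslant\frac12$. Write $w_j=(u_j,u_{j-1})^{\mathsf T}$. For $P,Q\in\mathrm{SL}(2,\C)$ and $w,e,f\in\C^2$, Cramer's rule for the pair $Pe$, $Q^{-1}f$ reads
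\[
\det(QPe,f)\,w=\det(Qw,f)\,Pe+\det(e,P^{-1}w)\,Q^{-1}f .
\]
Maximizing over unit vectors $e,f$ and using $\|Q^{-1}\|=\|Q\|$, we obtain
\[
\|QP\|\,\|w\|\leqslant\|P\|\,\|Qw\|+\|Q\|\,\|P^{-1}w\| .
\]
Take $P=M_k(z+(j-k)\alpha)$, $Q=M_k(z+j\alpha)$ and $w=w_j$. Then $Qw=w_{j+k}$ and $P^{-1}w=w_{j-k}$ have norm at most $\sqrt2$. If $x+(j-k)\alpha\in J$, then \eqref{eq:growth} and \eqref{eq:large} give
\[
\|w_j\|\leqslant Ce^{-(L_*-3\eta)k}\leqslant Ce^{-L_*k/2}\leqslant Ct^2 .
\]
Choose such indices $j_-\in(-m,0]$ and $j_+\in[1,m]$, and let $\tilde u$ be the restriction of $u$ to $[j_-,j_+)$, extended by zero. Then $\|\tilde u\|\geqslant\frac12$ and $\|(H_{v,z}-E)\tilde u\|\leqslant2(\|w_{j_-}\|+\|w_{j_+}\|)$. Take $\psi=\tilde u/\|\tilde u\|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:height}}
\pushQED{\qed}
Take $\delta\leqslant\min\{r/4,10^{-4}\}$ as in Lemma~\ref{lem:cutoff}, and fix $v$. For $0<t<\delta$, let $Z_t$ be the set of $E$ with $|E-E_*|<\delta$ for which uniform hyperbolicity fails at some height in $(t/2,t]$. Let $A(z)$ be the restriction of $H_{v,z}$ to $[-m(t),m(t)]$. For real $x$ this is a Jacobi matrix, so it is Hermitian with simple spectrum. Its size is $n\leqslant Ct^{-1/125}$. The derivatives $A'$ and $A''$ are diagonal, and are bounded on $\T_\delta$ uniformly in $v$ and $t$.

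Let $E\in Z_t$, with corresponding height $y'\in(t/2,t]$. Lemma~\ref{lem:cutoff} and Taylor's formula give $x$ and a unit vector $\psi$ with
\[
\|(A(x)-E)\psi+iy'A'(x)\psi\|\leqslant Ct^2 .
\]
In particular $\|(A(x)-E)\psi\|\leqslant Ct$. Pairing with $\psi$ and taking the imaginary part gives $y'|\langle\psi,A'(x)\psi\rangle|\leqslant Ct^2$, so $|\langle\psi,A'(x)\psi\rangle|\leqslant Ct$. We apply Lemma~\ref{lem:sard} to $A/C$, for a fixed large $C$. It shows that $Z_t$ has outer measure at most
\[
Cn^3t^{1/8}\leqslant Ct^{\frac18-\frac3{125}}\leqslant Ct^{1/10}.
\]

If $|E-E_*|<\delta$ and $E$ lies in none of the sets $Z_{2^{-j}y}$, $j\geqslant0$, then the cocycle is uniformly hyperbolic at every height in $(0,y]$. By Lemma~\ref{lem:slope}, $L_v(E;\cdot)$ is then affine from $0$ to a point beyond $y$, and $\omega_v(E;y)=\omega_v(E)$. The exceptional set therefore has measure at most $C\sum_{j\geqslant0}(2^{-j}y)^{1/10}\leqslant Cy^{1/10}$.\qedhere
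\popQED

\section{Acceleration stratification}

We now fix $\alpha,N,\lambda,r$ as in Theorem~\ref{thm:strata}. Put $\beta=N\alpha$, which is again Diophantine.

\subsection{Positive edge state}

The state in the next lemma is also the starting point of \cite{LWX26,LWWZ26}. The positivity argument follows \cite[Lemma~5.1]{LWWZ26}.

\begin{lemma}\label{lem:edge}
There is a real analytic function $p>0$ on $\T$ with $\int_\T p^2=1$ and
\begin{equation}\label{eq:edge}
\lambda\big(p(\theta+\beta)+p(\theta-\beta)\big)=(E_0-2\cos2\pi\theta)\,p(\theta).
\end{equation}
\end{lemma}

\begin{proof}
By Aubry duality, $E_0/\lambda$ is the top of the spectrum of the almost Mathieu operator with coupling $1/\lambda$ and frequency $\beta$. Let $S$ be the cocycle of that operator at that energy. By (F5), $S(\theta)Z(\theta)=Z(\theta+\beta)D$ with $D$ constant and $Z:\R\to\mathrm{SL}(2,\R)$ analytic, $Z(\theta+1)=\pm Z(\theta)$. The cocycle is not uniformly hyperbolic, so $De=\zeta e$ for some $e\neq0$ and $|\zeta|=1$. The first coordinate $\varphi$ of $Ze$ is not identically zero, and
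\[
\lambda\big(\zeta\varphi(\theta+\beta)+\zeta^{-1}\varphi(\theta-\beta)\big)=(E_0-2\cos2\pi\theta)\,\varphi(\theta).
\]

Define $(\mathcal Lf)(\theta)=\lambda(f(\theta+\beta)+f(\theta-\beta))+2\cos(2\pi\theta)f(\theta)$ on $L^2(\T)$. The function $p=|\varphi|$ is continuous and $1$-periodic, and the triangle inequality gives $\mathcal Lp\geqslant E_0p$ pointwise. In the Fourier basis $\mathcal L$ is $H_{v_0,0}$, so $\mathcal L\leqslant E_0$ as an operator. Hence $\langle p,(E_0-\mathcal L)p\rangle=0$, and \eqref{eq:edge} follows. If $p$ vanished at a point, then by \eqref{eq:edge} it would vanish on the dense $\beta$-orbit of that point. So $p>0$, and $p=(\varphi\bar\varphi)^{1/2}$ is real analytic. It remains to normalize $p$.
\end{proof}

\subsection{Scalar normal form}

Let $\mathcal A$ be the algebra of covariant families $T=\sum_{j\in\Z}t_jU^j$, with $t_j$ holomorphic on $\T_r$, such that
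\[
\|T\|_{(b)}=\sum_{j\in\Z}(1+|j|)^b\|t_j\|_r<\infty\qquad\text{for every }b\geqslant0 .
\]
Products are computed from the rule $Uf=f(\cdot+\alpha)U$. The norms are submultiplicative, and $\|T(z)\|\leqslant\|T\|_{(0)}$. The involution $T^*(z)=T(\bar z)^*$ preserves each norm. We write $\langle T\rangle=t_0$ for the diagonal part. If $T=T^*$, then $\langle T\rangle\in C^\omega_r(\T,\R)$.

For $f\in C^\infty(\T,\R)$ put $[f]=\sum_j\hat f_jU^j\in\mathcal A$. Then $[f_1][f_2]=[f_1f_2]$ and $[f]^*=[f]$. We also use the scalar functions
\[
V=e^{2\pi iNz},\qquad s=1-V^{-1},\qquad\sigma=s^*s=ss^*=4\sin^2(\pi Nz).
\]
Here $s^*=1-V$, and
\begin{equation}\label{eq:commute}
[f]\,V=V\,[f(\cdot+\beta)],\qquad H_{v_0}=[2\cos2\pi\theta]+\lambda(V+V^{-1}).
\end{equation}

The function $\sigma$ has no zero in common with its translates by $j\alpha$, $j\neq0$. This lets us solve the only linear equation that we need.

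\begin{lemma}\label{lem:division}
For every $F=F^*\in\mathcal A$ there is $X\in\mathcal A$ with
\[
F=\langle F\rangle+\sigma X+X^*\sigma,\qquad\|X\|_{(b)}\leqslant C\|F\|_{(b+3\tau)}\quad(b\geqslant0).
\]
\end{lemma}

\begin{proof}
For $j\neq0$ put $\zeta=e^{2\pi ij\beta}$, $s_j=s(\cdot+j\alpha)$ and $\sigma_j=\sigma(\cdot+j\alpha)$. Then $\sigma=-Vs^2$, $\sigma_j=-\zeta Vs_j^2$ and $\zeta s_j-s=\zeta-1$. Cubing the last identity gives
\[
(\zeta-1)^3=s^2(3\zeta s_j-s)+\zeta^2s_j^2(\zeta s_j-3s).
\]
Hence $1=\phi_j\sigma+\chi_j\sigma_j$ for trigonometric polynomials $\phi_j,\chi_j$ with
\[
\|\phi_j\|_r+\|\chi_j\|_r\leqslant C|\zeta-1|^{-3}\leqslant C|j|^{3\tau}.
\]
Write $F=\sum_jf_jU^j$. Since $\sigma_jU^j=U^j\sigma$, we have $F-\langle F\rangle=\sigma X_1+X_2\sigma$, where
\[
X_1=\sum_{j\ne0}\phi_jf_jU^j,\qquad X_2=\sum_{j\neq0}\chi_jf_jU^j .
\]
Averaging this identity with its adjoint shows that $X=\frac12(X_1+X_2^*)$ works.
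\end{proof}

Let $(\delta_n)_{n\in\Z}$ be the standard basis of $\ell^2(\Z)$.

\begin{lemma}\label{lem:factor}
There are an invertible $B_0\in\mathcal A$ and a constant $c_0>0$ such that
\[
B_0^*(E_0-H_{v_0})B_0=\sigma,\qquad B_0(a/N)\,\delta_0=c_0^{-1/2}[p]\,\delta_0\quad(0\leqslant a<N).
\]
\end{lemma}

\begin{proof}
Put $q=\lambda\,p\,p(\cdot+\beta)>0$. By \eqref{eq:edge} and \eqref{eq:commute},
\[
[p^2(E_0-2\cos2\pi\theta)]=[q]+[q(\cdot-\beta)]=[q]+V[q]V^{-1},\qquad\lambda[p]V[p]=V[q].
\]
The second identity has adjoint $\lambda[p]V^{-1}[p]=[q]V^{-1}$. Together they give
\begin{equation}\label{eq:ground}
[p](E_0-H_{v_0})[p]=(1-V)[q](1-V^{-1})=s^*[q]s .
\end{equation}

We now deform $q$ to a constant. For $0\leqslant t\leqslant1$, define
\[
\frac1{c_0}=\int_\T\frac{d\theta}{q(\theta)},\qquad\frac1{q_t}=\frac{1-t}{c_0}+\frac tq,\qquad T_t=s^*[q_t]s .
\]
Thus $T_0=c_0\sigma$, and $T_1$ is the right side of \eqref{eq:ground}. The element $[1/q-1/c_0]$ has zero diagonal part. By Lemma~\ref{lem:division} it equals $\sigma X+X^*\sigma$ for some $X\in\mathcal A$. Using $\sigma=ss^*$, we find
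\[
\dot T_t=-s^*[q_t](\sigma X+X^*\sigma)[q_t]s=-T_tY_t-Y_t^*T_t,\qquad Y_t:=s^*X[q_t]s .
\]
Let $\Phi_t$ solve the linear equation $\dot\Phi_t=Y_t\Phi_t$ with $\Phi_0=1$. Its Picard series converges in every norm, so $\Phi_t\in\mathcal A$. It is invertible, its inverse being the solution of $\dot\Psi_t=-\Psi_tY_t$ with $\Psi_0=1$. The derivative of $\Phi_t^*T_t\Phi_t$ vanishes, and hence $\Phi_1^*T_1\Phi_1=c_0\sigma$.

Take $B_0=c_0^{-1/2}[p]\Phi_1$, which is invertible because $[p]^{-1}=[1/p]$. Since $s$ vanishes at $a/N$, we have $Y_t(a/N)\delta_0=0$. Therefore $\Phi_t(a/N)\delta_0=\delta_0$ for all $t$.
\end{proof}

For $\xi\in\R$ and $W\in C^\omega_r(\T,\R)$, put $g=\langle B_0^*(\xi+W)B_0\rangle$. The $n$-th coordinate of $[p]\delta_0$ is $\hat p_{-n}=\overline{\hat p_n}$. So Lemma~\ref{lem:factor} and \eqref{eq:thresholds} give
\begin{equation}\label{eq:g}
\|g\|_r\leqslant C(|\xi|+\|W\|_r),\qquad g(a/N)=c_0^{-1}\big(\xi-\xi_a(W)\big).
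\end{equation}

\begin{proposition}\label{prop:normal}
Given $R>0$ and an integer $l\geqslant2$, there are $\eps_0,C>0$ with the following property. For $|\xi|,\|W\|_r\leqslant R$ and $0<\eps<\eps_0$, there are $B,F\in\mathcal A$ and $d\in C^\omega_r(\T,\R)$ such that $B(z)$ is invertible for all $z\in\T_r$ and
\[
B^*(E_0-\eps\xi-H_{v_{\eps,W}})B=d+F,\qquad\|F\|_{(0)}\leqslant C\eps^l,\qquad\|d-\sigma+\eps g\|_r\leqslant C\eps^2 .
\]
\end{proposition}

\begin{proof}
Here $O(\eps^j)$ means a bound $C_b\eps^j$ in each norm $\|\cdot\|_{(b)}$, uniformly in $\xi$ and $W$. Put $T=E_0-\eps\xi-H_{v_{\eps,W}}$. Suppose that, for some $j\geqslant1$,
\[
B^*TB=d+F,\qquad d=d^*=\sigma+O(\eps),\qquad F=F^*=O(\eps^j),
\]
with $d$ scalar. By Lemma~\ref{lem:factor}, this holds for $j=1$ with $B=B_0$, $d=\sigma$ and $F=-\eps B_0^*(\xi+W)B_0$.

Lemma~\ref{lem:division} gives $F=\langle F\rangle+\sigma X+X^*\sigma$ with $X=O(\eps^j)$. Then
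\[
(1-X)^*(d+F)(1-X)=d+F-\sigma X-X^*\sigma+O(\eps^{j+1})=d+\langle F\rangle+O(\eps^{j+1}).
\]
For small $\eps$ the operators $1-X(z)$ are invertible. So we pass from $j$ to $j+1$ by replacing $B$ with $B(1-X)$ and $d$ with $d+\langle F\rangle$. The first step adds $-\eps g$ to $d$, and each later step adds $O(\eps^2)$. We stop at $j=l$.
\end{proof}

\subsection{The slope at a small height}

\begin{proposition}\label{prop:slope}
Given $R,\kappa>0$ and an integer $K\geqslant1$, there is $\eps_0>0$ such that
\[
\omega_{v_{\eps,W}}(E_0-\eps\xi;\eps^K)=k_W(\xi)
\]
for all $\|W\|_r\leqslant R$, $\xi\in\Xi_W$ and $0<\eps<\eps_0$.
\end{proposition}

\begin{proof}
Put $y=\eps^K$ and apply Proposition~\ref{prop:normal} with $l=2K+1$. We locate the zeros of $d$. All estimates below are uniform in $W$ and $\xi$, and $\eps$ is small.

Fix $\varrho\geqslant1$ with $16N^2\varrho^2\geqslant\|g\|_r+2$ for all these $W,\xi$. Let $D_a$ be the open disc of radius $\varrho\sqrt\eps$ about $a/N$. Since $|\sin\pi w|\geqslant2\operatorname{dist}(w,\Z)$ for $w\in\C$, we have $|\sigma|\geqslant16N^2\varrho^2\eps$ outside the discs. Hence
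\begin{equation}\label{eq:outside}
|d|\geqslant\eps\qquad\text{on }\T_r\setminus\textstyle\bigcup_aD_a .
\end{equation}
On the closure of $D_a$,
\[
\eps^{-1}d(a/N+\sqrt\eps\,w)=(2\pi Nw)^2-g(a/N)+O(\sqrt\eps),\qquad|w|\leqslant\varrho .
\]
By \eqref{eq:g}, $|g(a/N)|\geqslant\kappa/c_0$. So the quadratic polynomial on the right has two uniformly separated roots, both in $|w|\leqslant2\varrho/\pi$. By the classical Rouch\'e theorem, $d$ has exactly two zeros in $D_a$, namely
\[
z_\pm=\frac aN\pm\frac{\sqrt{\eps g(a/N)}}{2\pi N}+O(\eps).
\]

If $\xi>\xi_a(W)$, then $g(a/N)>0$. The zero set of $d$ is invariant under complex conjugation, and $z_\pm$ have different real parts, so both are real. If $\xi<\xi_a(W)$, then $g(a/N)<0$, and $|\im z_\pm|\geqslant c\sqrt\eps\geqslant2y$. Thus $d$ has exactly $2k_W(\xi)$ zeros in $\T_y$, and all its zeros are at distance at least $y$ from the circles $|\im z|=y$.

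The quotient $d(z)/((z-z_+)(z-z_-))$ has no zeros in $D_a$. By \eqref{eq:outside}, its modulus is at least $1/(4\varrho^2)$ on $\partial D_a$, and hence also in $D_a$. Combining this with \eqref{eq:outside}, we obtain
\[
\min_{|\im z|=y}|d(z)|\geqslant\frac{y^2}{4\varrho^2}>C\eps^{2K+1}\geqslant\|F\|_{(0)} .
\]
Proposition~\ref{prop:rouche}, with $B_1=B^*$ and $B_2=B$, completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\subsection*{Proof of Theorem~\ref{thm:count}}
\pushQED{\qed}
Put $y=\eps^{10(K+2)}$. For small $\eps$, Proposition~\ref{prop:slope} gives $\omega_{v_{\eps,W}}(E_0-\eps\xi;y)=k_W(\xi)$ for every $\xi\in\Xi_W$. By (F4), Theorem~\ref{thm:height} applies at $(v_*,E_*)=(v_0,E_0)$. Once $\eps R<\delta$, it allows us to replace the height $y$ by $0$ outside a set of energies of measure at most $C\eps^{K+2}$. The corresponding set of $\xi$ has measure at most $C\eps^{K+1}$, which is less than $\eps^K$ for small $\eps$.\qedhere
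\popQED

\subsection*{Proof of Theorem~\ref{thm:strata}}
\pushQED{\qed}
The thresholds \eqref{eq:thresholds} are real linear functionals with $|\xi_a(W)|\leqslant\|W\|_r$. Let $\mathcal G$ be the set of $W$ whose $N$ thresholds are distinct. As in \cite{LWWZ26}, the first harmonic shows that no two of these functionals coincide. Indeed,
\[
\sum_n|\hat p_n|^2e^{2\pi in\alpha}=\int_\T p(\theta)p(\theta+\alpha)\,d\theta=:I>0,
\]
so for $W(x)=\cos2\pi(x-a/N)$ and $a'\neq a$ we have
\[
\xi_{a'}(W)-\xi_a(W)=I\Big(1-\cos\frac{2\pi(a'-a)}N\Big)>0 .
\]
The complement of $\mathcal G$ is therefore the union of the proper closed hyperplanes $\ker(\xi_a-\xi_{a'})$, $a<a'$. It is closed and nowhere dense. It is Gauss-null because a nonzero continuous functional has a nonatomic distribution under every nondegenerate Gaussian measure.

Fix $W_*\in\mathcal G$ and list its thresholds as $\xi^{(1)}<\cdots<\xi^{(N)}$. Choose $\kappa>0$ so that consecutive ones differ by at least $5\kappa$, and put
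\[
\mathcal U=\{W:\|W-W_*\|_r<\kappa\},\qquad I_k=[\xi^{(k)}+2\kappa,\ \xi^{(k)}+3\kappa],\qquad R=\|W_*\|_r+3\kappa .
\]
For $W\in\mathcal U$, each threshold differs from its value at $W_*$ by less than $\kappa$. Hence $\mathcal U\subset\mathcal G$, $I_k\subset\Xi_W$, and $k_W=k$ on $I_k$.

Apply Theorem~\ref{thm:count} with $K=1$, and decrease $\eps_0$ so that $\eps_0\leqslant\kappa/2$. For $W\in\mathcal U$ and $0<\eps<\eps_0$, the acceleration at $E_0-\eps\xi$ equals $k$ for a set of $\xi\in I_k$ of measure at least $\kappa/2$. Since $k\geqslant1$, these energies belong to the spectrum by Lemma~\ref{lem:slope}. They form a set of measure at least $\kappa\eps/2$, so the theorem holds with $c_k=\kappa/2$.\qedhere
\popQED

\end{document}
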